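# A short proof of the optimality of cross-validation in density estimation with the $L^2$-loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the sharp oracle inequality of Celisse (2014) for leave-$p$-out cross-validation (Lpo) over projection density estimators. The proof has two ingredients: (i) an exact identity for the Lpo criterion and (ii) the scalar Bernstein inequality, applied three times. A stopping time replaces concentration inequalities for empirical processes and $U$-statistics, and the selected model never has to be localized. The density may be unbounded and the models need not be nested. The argument gives an explicit and smaller leading constant, for all $p$ at once, and does not use three of the eight original assumptions.

## 1. Introduction

Suppose a density $s$ is to be estimated from $n$ observations, and each index $m$ in a finite set $\mathcal M_n$ provides a linear *model* $S_m$ and an estimator $\widehat s_m\in S_m$. A data-driven choice $\widehat m$ is usually assessed through an *oracle inequality*
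$$
\|s-\widehat s_{\widehat m}\|^2\le C_n\inf_{m\in\mathcal M_n}\|s-\widehat s_m\|^2+r_n, \tag{1}
$$
valid with high probability. The inequality is *sharp* when $C_n\to1$. For penalized criteria, nonasymptotic risk bounds of this kind were developed by Birgé and Massart (1997), on the basis of Talagrand's concentration inequalities [see Talagrand (1996)].

Cross-validation (CV) avoids the design of a penalty. Its least-squares version for densities is due to Rudemo (1982) and Bowman (1984), and the asymptotic optimality of leave-one-out was studied by Hall (1983), Stone (1984) and Marron (1987). Exact formulas for leave-$p$-out (Lpo) were obtained by Celisse and Robin (2008) and Celisse (2014).

The main oracle inequality of the latter paper, its Theorem 3.1, is (1) for Lpo, with $r_n=0$, probability at least $1-6/n^2$, and $C_n\to1$ whenever $p/n\to0$. Its proof calls on ten statements from a supplement. These give left and right concentration of the estimation error, control two remainder terms, and show that the oracle and the selected model both have dimension at least $(\log n)^4$.

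Three other works are close to this result.

- Lerasle (2012) proves sharp inequalities for resampling penalties with $s\in L^2$. He uses Talagrand's inequality and a condition on all the sums $S_m+S_{m'}$.
- Arlot and Lerasle (2016) cover $V$-fold CV and Lpo. They assume that $s$ is bounded, and that the models are nested or the projections of $s$ are uniformly bounded.
- Lerasle, Magalhães and Reynaud-Bouret (2016) treat general linear estimators of a bounded density. They split the fluctuations into a diagonal term, a linear term and a degenerate $U$-statistic, as is done below. For the last term they quote the exponential inequality of Giné, Latała and Zinn (2000) and Houdré and Reynaud-Bouret (2003), which itself rests on Talagrand's inequality.

The present paper shows that Bernstein's inequality suffices for the whole of Celisse's theorem. The $U$-statistic is the final value of a martingale. Its conditional variances are governed by the squared norm of a partial sum, and that squared norm equals a bounded term plus the martingale itself. Hence the variances are automatically small until the martingale first becomes large, and we stop it at that time.

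Neither half of this device is new. The martingale structure of degenerate $U$-statistics is classical [Hall (1984), Houdré and Reynaud-Bouret (2003)]. Stopping a martingale that controls its own variance is the way Dani, Hayes and Kakade (2008) obtain confidence sets for linear bandits. Our contribution is the resulting proof of the oracle inequality, which also uses a one-line variance bound for the linear term that requires neither boundedness nor nestedness.

Section 2 sets the framework and gives the identity for Lpo. Section 3 states the oracle inequality and recovers Celisse's theorem in its original form. Section 4 is a short discussion. All proofs are in the Appendix, and they rely on none of the works just cited.

## 2. Cross-validation and risk estimation

### 2.1. Statistical framework

**2.1.1. Notation.** Let $n\ge2$ and let $X_1,\dots,X_n$ be i.i.d. with law $P$ and density $s\in L^2([0,1])$. Functions are real-valued, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2([0,1])$. We write
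$$
Pf=\int fs,\qquad P_nf=\frac1n\sum_{i=1}^nf(X_i),\qquad \nu_n=P_n-P .
$$

**2.1.2. Projection estimators.** Each model $S_m$ has finite dimension $D_m\ge1$ and an orthonormal basis $(\varphi_\lambda)_{\lambda\in\Lambda(m)}$. Set
$$
\phi_m=\sum_{\lambda\in\Lambda(m)}\varphi_\lambda^2,\qquad k_m(x)=\sum_{\lambda\in\Lambda(m)}\varphi_\lambda(x)\varphi_\lambda\in S_m .
$$
Then $\|k_m(x)\|^2=\phi_m(x)$, and $\langle t,k_m(x)\rangle=t(x)$ for $t\in S_m$. The projection estimator is $\widehat s_m=n^{-1}\sum_ik_m(X_i)$. Its mean $s_m$ is the orthogonal projection of $s$ onto $S_m$.

For a given $m$, put $Y_i=k_m(X_i)-s_m$, so that
$$
\langle t,Y_i\rangle=t(X_i)-Pt\qquad\text{for all }t\in S_m. \tag{2}
$$
Define the bias, the diagonal term and the off-diagonal term by
$$
B_m=\|s-s_m\|^2,\qquad A_m=\frac1{n^2}\sum_i\|Y_i\|^2,\qquad U_m=\frac1{n^2}\sum_{i\ne j}\langle Y_i,Y_j\rangle .
$$
By Pythagoras' theorem, the loss and the risk of $\widehat s_m$ are
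$$
\ell_m:=\|s-\widehat s_m\|^2=B_m+A_m+U_m,\qquad R_m:=\mathbb E\ell_m=B_m+\mathbb EA_m. \tag{3}
$$

### 2.2. Leave-$p$-out cross-validation

Let $1\le p\le n-1$. For a test set $e\subset\{1,\dots,n\}$ of size $p$, let $\widehat s_m^{(e)}$ be the projection estimator computed from $(X_i)_{i\notin e}$. The Lpo criterion is
$$
\widehat R_p(m)=\binom np^{-1}\sum_{|e|=p}\Big[\|\widehat s_m^{(e)}\|^2-\frac2p\sum_{i\in e}\widehat s_m^{(e)}(X_i)\Big],
$$
and $\widehat m(p)$ denotes any of its minimizers over $\mathcal M_n$.

### 2.3. A centered closed-form expression

The criterion can be written with the same three quantities as the loss, plus one linear term. The following is a centered form of Proposition 2.1 of Celisse (2014). A direct proof is given in Appendix A.1.

**Proposition 2.1.** *For every $m\in\mathcal M_n$ and $1\le p\le n-1$,*
$$
\widehat R_p(m)+\|s\|^2=B_m+\frac n{n-p}A_m-K(n,p)\,U_m-2\nu_n(s_m), \tag{4}
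$$
*where*
$$
K(n,p)=\frac n{n-1}\Big(1+\frac1{n-p}\Big)=1+\frac2{n-1}+\frac p{(n-p)(n-1)}\in[1,4].
$$

Since $A_m$ and $B_m$ are nonnegative, the first two terms on the right of (4) add up to between $1$ and $n/(n-p)$ times $B_m+A_m$. It therefore remains to show that $U_m$, and the differences between linear terms, are small compared with the loss.

## 3. Optimal cross-validation for model selection

### 3.1. Main oracle inequality

We keep five of the assumptions of Celisse (2014), with their original labels. The constants do not depend on $n$.

*Square-integrable density.*
$$
s\in L^2([0,1]). \tag{SqI}
$$

*Polynomial collection.* For some $a_{\mathcal M}\ge0$,
$$
\operatorname{Card}(\mathcal M_n)\le n^{a_{\mathcal M}}. \tag{Pol}
$$

*Model regularity.* For some $\Phi>0$ and all $m\in\mathcal M_n$,
$$
\|\phi_m\|_\infty\le\Phi D_m. \tag{RegD}
$$

*Estimation error and dimension.* For some $\xi>0$ and all $m\in\mathcal M_n$,
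$$
\sqrt n\,\mathbb E\|s_m-\widehat s_m\|\ge\sqrt{\xi D_m}. \tag{LoEx}
$$

*Rate of the oracle.* With $R_n^*=\min_{m\in\mathcal M_n}R_m$,
$$
nR_n^*/(\log n)^2\longrightarrow+\infty. \tag{OrSp}
$$

By Jensen's inequality, (LoEx) gives $\xi D_m\le n\mathbb E\|s_m-\widehat s_m\|^2\le nR_m$. Combined with (RegD), this yields
$$
\|\phi_m\|_\infty\le L\,nR_m\quad\text{for all }m\in\mathcal M_n,\qquad\text{where }L=1\vee(\Phi/\xi). \tag{5}
$$
The proof uses these two assumptions only through (5). Define
$$
N_n=n\wedge\frac{nR_n^*}{\|s\|^2},\qquad \varepsilon_n=\Big(\frac{80L^{3/2}(a_{\mathcal M}+2)\log n}{\sqrt{N_n}}\Big)^{1/2}. \tag{6}
$$
The only role of (OrSp) is to ensure that $\varepsilon_n\to0$.

**Theorem 3.1 (Oracle inequality for Lpo).** *Assume (SqI), (Pol), (RegD) and (LoEx), and let $n$ be such that $\varepsilon_n\le1/16$. With probability at least $1-5/n^2$, simultaneously for all $p\in\{1,\dots,n-1\}$,*
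$$
\|s-\widehat s_{\widehat m(p)}\|^2\le\frac{1+32\varepsilon_n}{1-p/n}\,\inf_{m\in\mathcal M_n}\|s-\widehat s_m\|^2. \tag{7}
$$

The proof is in Appendix A.3. Under (OrSp), the Borel–Cantelli lemma then shows that $\ell_{\widehat m(p)}/\inf_m\ell_m\to1$ almost surely whenever $p=o(n)$.

### 3.2. The original leading constant

Enlarging the constant in (7) gives Theorem 3.1 of Celisse (2014).

**Corollary 3.1 (Celisse's theorem).** *Assume (SqI), (Pol), (RegD), (LoEx) and (OrSp). Let $\delta_n=7\varepsilon_n$, or more generally let $\delta_n\to0$ with $\delta_n\ge7\varepsilon_n$ for large $n$. Set*
$$
T_B^\pm=1\pm\delta_nK(n,p),\qquad T_V^\pm=\frac{(1\pm\delta_n)(1\pm4\delta_n)}{1-p/n}\pm2\delta_nK(n,p)(3\pm4\delta_n).
$$
*Then $\delta_n\to0$ and $n\delta_n\to+\infty$. For $n$ large enough, on an event of probability at least $1-6/n^2$, every $p\in\{1,\dots,n-1\}$ satisfies*
$$
\|s-\widehat s_{\widehat m(p)}\|^2\le C_n(p)\inf_{m\in\mathcal M_n}\|s-\widehat s_m\|^2,\qquad C_n(p)=\frac{T_B^+\vee T_V^+}{T_B^-\wedge T_V^-}\ge1 .
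$$

The original statement has three further assumptions, none of which is needed here:

- (Dmax), a bound of order $n/(\log n)^2$ on the dimensions;
- (Rich), the presence of a model of dimension about $\sqrt n$;
- (Bias), polynomial upper and lower bounds on $B_m$.

When the lower bound in (Bias) does hold, say $B_m\ge cD_m^{-\beta}$, the rate is polynomial. Indeed,
$$
R_m\ge cD_m^{-\beta}+\xi D_m/n\ge(c\wedge\xi)\,n^{-\beta/(\beta+1)},
$$
as one sees by comparing $D_m$ with $n^{1/(\beta+1)}$. Hence $\varepsilon_n=O\big(n^{-1/(4\beta+4)}\sqrt{\log n}\big)$. In particular, Corollary 3.1 then allows the order $\delta_n\asymp1/\log n$ reported by Celisse (2014).

## 4. Discussion

Three features account for the brevity of the proof.

*Scale of the deviations.* Every fluctuation is compared with the whole risk $R_m$, and never with the estimation error alone. The estimation error of a small model need not concentrate, but (OrSp) makes that model's risk large enough to absorb the fluctuations. All models are thus treated alike, and no preliminary bound on the dimension of the oracle or of the selected model is required.

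*The quadratic term.* The stopping time turns the bound we want on $U_m$ into the variance bound needed to prove it. Both tails are obtained together, with no supremum of an empirical process, no decoupling and no moment expansion.

*The linear term.* The variance of $(s_m-s_{m'})(X_1)$ is bounded by writing the density as $s=s_m+(s-s_m)$. The first part is bounded and the second is small in $L^2$. No information on $\|s\|_\infty$ or on $S_m+S_{m'}$ is needed.

The constant in (7) increases with $p$. As it is only an upper bound, it does not contradict the finite-sample gain from taking $p>1$ seen in the simulations of Celisse (2014). The results of that paper on risk estimation and on identification are separate statements and are not considered here.

## Appendix A: Proofs

### A.1. The closed-form expression

**Proof of Proposition 2.1.** Let $q=n-p$, and let $Y^e$ and $Y^{(e)}$ be the averages of the $Y_i$ over $e$ and over its complement. Then $\widehat s_m^{(e)}=s_m+Y^{(e)}$, and the term of $\widehat R_p(m)$ indexed by $e$ equals
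$$
\|s_m+Y^{(e)}\|^2-2\langle s_m+Y^{(e)},s_m+Y^e\rangle
=\|Y^{(e)}\|^2-2\langle Y^{(e)},Y^e\rangle-2\langle s_m,Y^e\rangle-\|s_m\|^2 .
$$
Averaging over $e$ gives the same weight to all indices, and the same weight to all pairs of distinct indices. The mean of $\|Y_i\|^2$ over $i$ is $nA_m$, and the mean of $\langle Y_i,Y_j\rangle$ over $i\ne j$ is $u=nU_m/(n-1)$. So $\|Y^{(e)}\|^2$, $\langle Y^{(e)},Y^e\rangle$ and $\langle s_m,Y^e\rangle$ have respective averages
$$
\frac nqA_m+\Big(1-\frac1q\Big)u,\qquad u,\qquad \nu_n(s_m),
$$
the last by (2). Since $\|s\|^2-\|s_m\|^2=B_m$, (4) follows. ∎

### A.2. Deviation bounds

The only probabilistic tool is a weak form of Bernstein's inequality for martingales [see Freedman (1975)]. We include its standard proof.

**Lemma A.1.** *Let $w,R>0$ and $0<\varepsilon\le1$. For $1\le i\le n$, let $f_i$ be a function on $[0,1]$ that may depend measurably on $X_1,\dots,X_{i-1}$, with*
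$$
\|f_i\|_\infty\le w\qquad\text{and}\qquad Pf_i^2\le wR. \tag{8}
$$
*Put $W=n^{-1}\sum_i\big(f_i(X_i)-Pf_i\big)$. Then each of the events $\{W>\varepsilon R\}$ and $\{W<-\varepsilon R\}$ has probability at most $\exp\big(-\varepsilon^2nR/(4w)\big)$.*

**Proof.** Let $\theta=\varepsilon/(2w)$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$
Pe^{\theta f_i}\le1+\theta Pf_i+\theta^2wR\le\exp(\theta Pf_i+\theta^2wR).
$$
Successive conditioning gives $\mathbb Ee^{n\theta W}\le e^{n\theta^2wR}$. By Markov's inequality, $\mathbb P(W>\varepsilon R)\le e^{nR(\theta^2w-\theta\varepsilon)}$, which is the stated bound. For the other tail, replace $f_i$ by $-f_i$. ∎

From now on, $\bar m$ is a fixed (deterministic) minimizer of $R_m$ over $\mathcal M_n$.

**Lemma A.2.** *Assume (SqI) and (5). Let $m\in\mathcal M_n$ and $0<\varepsilon\le1$. With probability at least $1-5\exp\big(-\varepsilon^2\sqrt{N_n}/(80L^{3/2})\big)$,*
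$$
A_m\ge\mathbb EA_m-\varepsilon R_m,\qquad |U_m|\le\varepsilon R_m,\qquad |\nu_n(s_m-s_{\bar m})|\le\varepsilon R_m. \tag{9}
$$

**Proof.** Put
$$
R=R_m,\qquad b=\sqrt{LnR},\qquad w=20Lb\,\big(\|s\|\vee\sqrt R\big).
$$
Then $nR/(4w)\ge\sqrt{N_n}/(80L^{3/2})$. Since (9) consists of five one-sided bounds, it suffices to obtain each of them from Lemma A.1 with these values of $w$ and $R$.

By (5) and $R_{\bar m}\le R$, both $\|k_m(x)\|$ and $\|k_{\bar m}(x)\|$ are at most $b$ for almost every $x$. In particular $\|s_m\|=\|\mathbb Ek_m(X_1)\|\le b$. The triangle and Cauchy–Schwarz inequalities give
$$
\|Y_i\|^2\le4LnR\quad\text{a.s.},\qquad \|t\|_\infty\le b\|t\|\quad\text{for }t\in S_m\cup S_{\bar m}. \tag{10}
$$

*Diagonal term.* We have $A_m=P_nf$ with $f(x)=\|k_m(x)-s_m\|^2/n$. Here $0\le f\le4LR\le w$, so $Pf^2\le wPf=w\,\mathbb EA_m\le wR$. Thus (8) holds with $f_i=f$.

*Off-diagonal term.* For $0\le k\le n$, set
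$$
Z_k=\frac1n\sum_{i\le k}Y_i\in S_m,\qquad M_k=\frac2n\sum_{i\le k}\langle Z_{i-1},Y_i\rangle .
$$
Then $M_n=U_m$. Expanding the square and using (10),
$$
\|Z_k\|^2=\frac1{n^2}\sum_{i\le k}\|Y_i\|^2+M_k\le4LR+M_k. \tag{11}
$$
Let $\tau$ be the first $k$ with $|M_k|>\varepsilon R$, and let $\tau=n$ if there is none. Take
$$
f_i=2Z_{i-1}\mathbf 1_{\{i\le\tau\}}\in S_m,
$$
which depends only on $X_1,\dots,X_{i-1}$. On $\{i\le\tau\}$ we have $|M_{i-1}|\le\varepsilon R\le LR$, so (11) gives $\|f_i\|^2\le20LR$. By (10) and the Cauchy–Schwarz inequality,
$$
\|f_i\|_\infty\le b\sqrt{20LR}\le w,\qquad
Pf_i^2\le\|s\|\,\|f_i\|\,\|f_i\|_\infty\le b\|s\|\,\|f_i\|^2\le wR .
$$
Thus (8) holds. By (2), the variable $W$ of Lemma A.1 equals $M_\tau$. Finally, $|U_m|>\varepsilon R$ implies $|M_\tau|>\varepsilon R$.

*Linear term.* Take $f_i=f=s_m-s_{\bar m}$. Both $s_m$ and $s_{\bar m}$ lie within distance $\sqrt R$ of $s$, and by (10) both have sup-norm at most $b\|s\|$. Hence $\|f\|\le2\sqrt R$ and $\|f\|_\infty\le2b\|s\|\le w$. Moreover,
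$$
\begin{aligned}
Pf^2&=\int s_mf^2+\int(s-s_m)f^2\\
&\le\|s_m\|_\infty\|f\|^2+\|s-s_m\|\,\|f\|\,\|f\|_\infty\le8b\|s\|R\le wR .
\end{aligned}
$$
Thus (8) holds in this case as well. ∎

### A.3. Main proofs

**Proof of Theorem 3.1.** Write $\varepsilon=\varepsilon_n$. By Lemma A.2, (Pol) and (6), the bounds (9) hold for all $m\in\mathcal M_n$ outside an event of probability at most $5n^{a_{\mathcal M}}n^{-a_{\mathcal M}-2}=5/n^2$. This event does not depend on $p$, and we work on its complement. By (3) and (9),
$$
\ell_m\ge(1-2\varepsilon)R_m\ge\tfrac78R_m. \tag{12}
$$

Fix $p$ and let $\kappa=n/(n-p)\ge1$. The index $\widehat m=\widehat m(p)$ also minimizes
$$
G(m)=\widehat R_p(m)+\|s\|^2+2\nu_n(s_{\bar m}).
$$
By (4), (9) and $K(n,p)\le4$,
$$
|G(m)-(B_m+\kappa A_m)|\le6\varepsilon R_m .
$$
Since $A_m,B_m\ge0$ and $B_m+A_m=\ell_m-U_m$, we also have
$$
\ell_m-\varepsilon R_m\le B_m+\kappa A_m\le\kappa(\ell_m+\varepsilon R_m).
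$$
By (12), $7\varepsilon R_m\le8\varepsilon\ell_m$, so the last two displays give
$$
(1-8\varepsilon)\ell_m\le G(m)\le\kappa(1+8\varepsilon)\ell_m\qquad\text{for all }m\in\mathcal M_n .
$$
Therefore, for every $m$,
$$
(1-8\varepsilon)\ell_{\widehat m}\le G(\widehat m)\le G(m)\le\kappa(1+8\varepsilon)\ell_m .
$$
As $(1+8\varepsilon)/(1-8\varepsilon)\le1+32\varepsilon$ for $\varepsilon\le1/16$, this proves (7). ∎

**Proof of Corollary 3.1.** By (OrSp), $\varepsilon_n\to0$. Since $N_n\le n$, we have $\varepsilon_n\ge n^{-1/4}$, and so $n\delta_n\to+\infty$.

Let $n$ be large enough that $7\varepsilon_n\le\delta_n\le1/30$. As $K(n,p)\le4$, every $p$ satisfies $0<T_B^-\le1$ and $T_V^-\ge1-29\delta_n>0$. Hence
$$
C_n(p)\ge T_V^+\ge\frac{1+5\delta_n}{1-p/n}\ge\frac{1+32\varepsilon_n}{1-p/n}\ge1,
$$
and Theorem 3.1 gives the result. ∎
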